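\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\E}{\mathsf{E}\,}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\mm}[1]{[\![#1]\!]}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Corol}[Th]{Corollary}

\title{Eigenvalue regions of the non-Hermitian Anderson model\\
in dimensions two and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Anderson model with a constant imaginary vector potential on a
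large discrete torus of dimension $d\ge 2$. The site potentials are real,
independent, and have a positive density on the real line, for instance
Gaussian or Cauchy. For $d=1$ the non-real eigenvalues are known to condense
on curves. We prove that for $d\ge2$, for every non-zero vector potential and
every sufficiently small fixed strength of disorder, they fill a
two-dimensional region: the support of their limit distribution contains the
whole bulk of the spectrum of the unperturbed operator. This is deduced from
a criterion for the absence of gaps which holds at any strength of disorder.
\end{abstract}

\section{Introduction}

Let $\Lambda_n=(\Z/n\Z)^d$ be the discrete torus with $N=n^d$ sites. Place a
real random number $q_x$ at each site, fix $g\in\R^d$, and consider the
$N\times N$ matrix
\begin{equation}\label{H}
(H_n\psi)(x)=\sum_{|e|=1}\mathrm{e}^{g\cdot e}\,\psi(x+e)+q_x\psi(x),
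\end{equation}
the sum being over the $2d$ unit lattice vectors. Hatano and Nelson
\cite{HN1,HN2} introduced these matrices to describe flux lines in a
superconductor with columnar defects. A three-dimensional sample corresponds
to $d=2$.

The case $d=1$ is well understood. Goldsheid and Khoruzhenko \cite{GK} proved
that the non-real eigenvalues of $H_n$ approach the curve $\gamma(z)=|g|$,
where $\gamma$ is the Lyapunov exponent of the symmetric problem. The spacings
along this curve were found in \cite{GK2}, and the real eigenvalues were
analysed by Goldsheid and Sodin \cite{GS}.

For $d=2$ the computations in \cite{HN2} show a cloud of eigenvalues rather
than a curve. This picture has been discussed at length in the physics
literature \cite{Ef,NS,Zee}, and Molinari \cite{Mo} related the eigenvalues on
a strip to the exponents of the transfer matrix. As noted in \cite{GS}, all
the Lyapunov exponents are expected to matter once the width exceeds one. We
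know of no proof that the limit distribution of the eigenvalues of (\ref{H})
has a two-dimensional support, for any $d\ge2$ and any non-trivial disorder.

Two natural arguments do not settle the question. The spectrum of the limit
operator in $l^2(\Z^d)$ is two-dimensional \cite{Da}, but so it is for $d=1$.
The eigenvalues for $q=0$ fill a region, but a measure supported on a dense
system of curves can be arbitrarily close to a measure with a density. To go
further one has to exclude gaps of arbitrarily small size at a fixed strength
of disorder. This is what we do here.

The idea of the proof is as follows. The number of eigenvalues in a disk is
non-negative. If it is $o(N)$, it must therefore be insensitive, to first
order, to small changes in the law of $q$. We apply this to the frequency of a
certain local pattern of potentials and find that the characteristic
polynomial, regarded as a function of the $q_x$, has no zeros in a product of
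half-planes. We then show that this can happen only if the logarithmic
potential of the eigenvalues is the same as for $g=0$.

The result is a non-Hermitian counterpart of the positivity of the density of
states \cite{We,HM}. Among the tools we borrow are the one-site fractional
moment bounds of Aizenman and Molchanov \cite{AM}, joint limits of disorder and
state in the manner of Aizenman and Wehr \cite{AW}, and the convexity of
Ronkin functions \cite{PR}.

Section \ref{s2} contains the statements. The limit potential is constructed
in Section \ref{s3}, and Section \ref{s4} deals with infinite-volume limits of
the Green function. The criterion is proved in Section \ref{s5} and applied in
Section \ref{s6}. Elementary facts about multi-affine polynomials and minors
are collected in the Appendix.

\section{Main results and corollaries}\label{s2}

Throughout, $d\ge 2$ and $q_x=\lambda\omega_x$ with $\lambda>0$. We assume that
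\begin{gather}
\text{the $\omega_x$ are i.i.d.\ with a bounded, continuous, strictly positive
density on $\R$;}\label{a1}\\
\E|\omega_0|^{a}<\infty\ \text{ for some } a>0.\label{a2}
\end{gather}
Let $\nu_n$ be the measure which gives mass $1/N$ to each eigenvalue of $H_n$.
The first theorem is preparatory and confirms the expected convergence
(cf.\ \cite{PIBB}). We include its proof because the ingredients are needed
later.

\begin{Th}\label{th1}
For all $z\in\C$ and $g\in\R^d$, almost surely and in the mean,
$N^{-1}\log|\det(H_n-z)|$ converges to a non-random limit $L(z,g)$. The
function $L$ is continuous. It is convex in $g$, is invariant under
permutations and sign changes of the coordinates of $g$, and satisfies
\begin{equation}\label{lip}
L(z,g)\ge|g|_\infty,\qquad |L(z,g)-L(z,h)|\le|g-h|_\infty .
\end{equation}
Almost surely, $\nu_n$ converges weakly to $\nu=\frac1{2\pi}\Delta_zL(\cdot,g)$.
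\end{Th}

By convexity and symmetry, $L(z,g)\ge L(z,0)$, and $L(z,0)$ is the logarithmic
potential of the density of states of the symmetric problem. Let
$\partial L(z,h)$ be the set of subgradients of $L(z,\cdot)$ at $h$. Its
elements $j$ play the role of currents, and $|j|_1\le1$ by (\ref{lip}). We
call a field $h$ \emph{saturated} at $z$ if $|j|_1=1$ for some
$j\in\partial L(z,h)$. Given $g$, we call a point $z\notin\R$ \emph{regular}
if some $j\in\partial L(z,g)$ is not a subgradient at any saturated field. If
$L(z,\cdot)$ is differentiable, this just means that $|\nabla_gL(z,g)|_1<1$.

\begin{Th}\label{th2}
Let $\lambda>0$ be arbitrary. Every open set of regular points on which
$L(z,g)>L(z,0)$ is contained in $\Supp\nu$.
\end{Th}

For $q=0$ the eigenvalues of $H_n$ fill the set $\sigma_g$ of values of
$\mathcal E_g(k)=\sum_l2\cos(k_l-ig_l)$, a sum of $d$ ellipses or segments.
Put
\[
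L^0(z,g)=\int_{[0,2\pi]^d}\log|\mathcal E_g(k)-z|\,\frac{dk}{(2\pi)^d},\qquad
\Omega_g=\{z\notin\R:\ 0<|\nabla_gL^0(z,g)|_1<1\}.
\]
We shall see that for $g\ne0$ the set $\Omega_g$ is open and its closure is
$\sigma_g$. If $g$ is parallel to a coordinate axis, $\Omega_g$ consists of
all non-real interior points of $\sigma_g$. Our principal result is

\begin{Th}\label{th3}
Let $g\ne0$. For every compact $\mathcal K\subset\Omega_g$ there is
$\lambda_0>0$ such that
\[
\mathcal K\subset\Supp\nu\qquad\text{for all } 0<\lambda<\lambda_0 .
\]
\end{Th}

Thus, for each such $\lambda$ and with probability one, every open disk meeting
$\mathcal K$, however small, contains a positive proportion of the eigenvalues
as $n\to\infty$. In particular, $\Supp\nu$ has interior points.

For $d=2$ and a field along an axis, Theorem \ref{th2} takes a form close to
the one-dimensional result. The convex function $L(z,te_1)$ is $t+o(1)$ as
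$t\to\infty$, by (\ref{lip}) and Hadamard's inequality. Hence
\begin{equation}\label{rho}
L(z,te_1)=\int_{[0,\infty)}\max(t,\gamma)\,d\rho_z(\gamma),\qquad t\ge0,
\end{equation}
for a unique probability measure $\rho_z$. We take (\ref{rho}) as the
definition of $\rho_z$. Its analogue on a strip is the distribution of the
non-negative exponents of the transfer matrix \cite{Mo}, and for $d=1$ it is
the unit mass at $\gamma(z)$.

\begin{Corol}\label{cor}
Let $d=2$ and $g=te_1$, with $t>0$ and $\lambda>0$ arbitrary. If $z\notin\R$
and $\Supp\rho_z$ has at least one point below $t$ and at least two points
above $t$, then $z$ is an interior point of $\Supp\nu$.
\end{Corol}

Conversely, suppose that $\Supp\rho_z\subset[t,\infty)$ throughout an open
subset of $\C\setminus\R$, or that $\Supp\rho_z\subset[0,t]$ throughout it.
Then $L(z,g)$ equals $L(z,0)$ or $t$ there, and $\nu$ vanishes on this set. So
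the single level curve of \cite{GK} opens up into a region where the field
lies inside the Lyapunov spectrum.

The limits of these results should be mentioned. The proof uses arbitrarily
large values of the potential and does not cover bounded distributions. We
verify the hypotheses of Theorem \ref{th2} only at weak disorder. Finally, the
results concern the support of $\nu$; we do not prove that $\nu$ is absolutely
continuous.

\section{The limit potential}\label{s3}

For a matrix $M$, we write $M(I,J)$ for the submatrix with rows $I$ and
columns $J$, and $M[I,J]=|\det M(I,J)|$. The largest of the numbers $M[I,J]$,
including $M[\emptyset,\emptyset]=1$, is denoted by $\mm M$. The singular
values are $s_1(M)\ge s_2(M)\ge\dots$. For a real function $\phi$ put
$\phi(I)=\sum_{x\in I}\phi(x)$ and
\[
M^\phi(x,y)=\mathrm e^{-\phi(x)}M(x,y)\,\mathrm e^{\phi(y)},\qquad\text{so that}\quad
M^\phi[I,J]=M[I,J]\,\mathrm e^{\phi(J)-\phi(I)} .
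\]
Let $T=H_n-z$, and let $T_h$ be the corresponding infinite matrix on $\Z^d$
with field $h$. Conjugation by the linear function $\kappa\cdot x$ turns $T_h$
into $T_{h+\kappa}$. When $z$ is fixed we write $L(h)=L(z,h)$. Constants $c,C$
may change from line to line.

For a finite set $B$ of sites, let $B^+$ be $B$ together with its neighbours,
let $B^\circ$ be the set of sites of $B$ with all neighbours in $B$, and put
$\partial B=B^+\setminus B^\circ$. A set $J$ is \emph{admissible} for $B$ if
$B^\circ\subset J\subset B^+$ and $|J|=|B|$. Define
\[
F(B,M)=\max\{\log M[B,J]:\ J\text{ admissible for }B\}.
\]
If $M$ is a nearest-neighbour matrix and $I$ is partitioned into sets $B_i$,
the Laplace expansion gives
\begin{equation}\label{lap}
F(I,M)\le\sum_i\big(F(B_i,M)+|\partial B_i|\big).
\end{equation}
We use this with cubes of side $\ell$, treating the leftover sites as
singletons. For a unit vector $e$ the matrix $T_h(B,B+e)$ is triangular, so
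\begin{equation}\label{tri}
F(B,T_h^\phi)\ge (h\cdot e)|B|+\phi(B+e)-\phi(B).
\end{equation}

\begin{Lemma}\label{gauge}
Suppose that the conditional density of each $q_x$, given all the others, is
at most three times the density of $\lambda\omega_0$. Let $G=T^{-1}$, let $o$
be an independent uniform site, and put $\phi(x)=\log|G(x,o)|$. Then, for
$1\le k\le N$,
\begin{gather}
\E|G^\phi(x,y)|^{1/2}\le C\lambda^{-1/2},\label{g1}\\
\E\sum_{i\le k}\log_+s_i(G^\phi)\le Ck\big(\log(\mathrm eN/k)+\log_+\lambda^{-1}\big),
\label{g2}\\
\E\sum_{x,e}|\phi(x+e)-\phi(x)|\le C'N.\label{g3}
\end{gather}
For the i.i.d.\ law one also has
\begin{equation}\label{g4}
\E\sum_{i\le k}\log_+s_i(G)\le CN(k/N)^{1/3}+Ck\log_+\lambda^{-1}.
\end{equation}
Here $C$ does not depend on $z,g,\lambda$, and $C'$ is locally bounded in them.
\end{Lemma}

\begin{proof}
The cofactor giving $G(x,o)$ is a non-zero polynomial in $q$, since it contains
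the product of all $q_y$ off a shortest path from $x$ to $o$. So $\phi$ is
finite a.s. As a function of $q_y$, $G(x,o)$ is a ratio of affine functions,
and its logarithmic derivative $-G(x,y)G(y,o)/G(x,o)$ has modulus
$|G^\phi(x,y)|$. Proposition \ref{A1}(a) gives (\ref{g1}).

Let $1\le R\le n$. After deleting at most $CN/R$ sites, the torus splits into
boxes $B$ with sides of order $R$ and with disjoint $B^+$. The corresponding
groups of rows of $T^\phi$ are mutually orthogonal, and $T^\phi(B,B^+)$ has the
right inverse $G^\phi(B^+,B)$. By (\ref{g1}), the norm of this inverse exceeds
$t$ with probability at most $CR^{2d}(\lambda t)^{-1/2}$. Therefore
\[
\E\#\{i: s_i(G^\phi)>t\}\le CN\big(R^{-1}+R^{2d}(\lambda t)^{-1/2}\big).
\]
For $R>n$ this follows directly from (\ref{g1}). Choosing $R=(\lambda t)^{b}$
with $b=1/(4d+2)$, we get the bound $CN(\lambda t)^{-b}$. Integration of
$\min(k,CN(\lambda t)^{-b})\,dt/t$ over $t\ge1$ yields (\ref{g2}).

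Next, $\sum\log_+s_i(T^\phi)=\log|\det T|+\sum\log_+s_i(G^\phi)$ has mean at
most $C'N$. The rows of $T^\phi$ can be divided into boundedly many orthogonal
families, and the norm of row $x$ is at least
$c\,\mathrm e^{\phi(x+e)-\phi(x)}$. This proves (\ref{g3}).

For the i.i.d.\ law $\E\phi(x)$ does not depend on $x$. Hence
$\E\log G[I,J]=\E\log G^\phi[I,J]$, which is bounded by the right side of
(\ref{g2}) if $|I|=|J|\le k$. There are at most $\exp(Ck\log(\mathrm eN/k))$
such minors, and $G[I,J]=T[J^c,I^c]/|\det T|$. By Proposition \ref{A1}(b),
passing to the largest of them adds at most $C(Nk\log(\mathrm eN/k))^{1/2}$ to
the mean. This gives (\ref{g4}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Put $L_n=N^{-1}\E\log|\det T|$ and $f_\ell=\ell^{-d}\,\E F(B,T_g)$, where $B$
is a cube of side $\ell$. By (\ref{lap}), $\limsup L_n\le f_\ell+C/\ell$. Now
place cubes $B_i$ of side $\ell$ on the torus with period $\ell+2$. For large
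$n$ they miss $k\le CN/\ell$ sites. The sets $B_i^+$ are disjoint, so a product
of minors $T^\psi[B_i,J_i]$ is itself a minor of order $N-k$. By Jacobi's
identity, for any function $\psi$,
\begin{equation}\label{low}
\sum_iF(B_i,T^\psi)\le\log|\det T|+\sum_{i\le k}\log_+s_i(G^\psi).
\end{equation}
With $\psi=0$ and (\ref{g4}) we get $f_\ell\le\liminf L_n+C\ell^{-1/3}$. Thus
$L_n$ converges to some $L$, and $f_\ell\to L$ locally uniformly in $(z,g)$.

Each $f_\ell$ is continuous and has the stated symmetries. If $T_g[B,J]\ne0$,
there is a bijection $B\to J$ moving each site by at most one step. So
$F(B,T_g)/|B|$ is a maximum of affine functions of $g$ with slopes $|j|_1\le1$.
Together with (\ref{tri}) this gives convexity and (\ref{lip}).

Almost sure convergence for fixed $z$ follows from Proposition \ref{A1}(b). The
functions $N^{-1}\log|\det(H_n-z)|$ are subharmonic and a.s.\ locally uniformly
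bounded above. Hence they converge in $L^1_{\rm loc}$
\cite[Theorem 3.2.12]{Ho}, and $\nu_n\to\nu$ as distributions. Finally, the
inequalities of Weyl and Hadamard bound $\int\log(1+|z|^2)\,d\nu_n$ by
$N^{-1}\sum_x\log(C+q_x^2)$, so the $\nu_n$ are a.s.\ tight.
\end{proof}

There are at most $2^{|\partial B|}$ admissible sets. Proposition \ref{A1}(b)
and the Lipschitz dependence on $h$ therefore show that, for growing cubes $B$
and any $M$,
\begin{equation}\label{lln}
\E\sup_{|h|\le M}\big|F(B,T_h)-|B|L(h)\big|=o(|B|).
\end{equation}

\section{Green functions in infinite volume}\label{s4}

Fix $\lambda$, $g$, a finite set $Y\ni0$ and an integer $b$ larger than the
diameter of $Y$. A \emph{tilt} is a law of $q$ on $\Lambda_n$ with density
\begin{equation}\label{tilt}
\prod_x\big(1+A(q_{x+Y})\big),\qquad \E A=0,\quad |A|\le\tfrac12,
\end{equation}
with respect to the i.i.d.\ law. Here $x$ runs over a grid of
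$\lfloor n/b\rfloor^d$ points with spacing $b$. Lemma \ref{gauge} applies to
tilts.

Consider a sequence of tori with $n\to\infty$, points $z_n\to z\notin\R$, and
tilts with $\|A_n\|_\infty\to0$. The relative entropy of these tilts is $o(N)$.
By Proposition \ref{A1}(b) and the entropy inequality, they change the mean of
$\log|\det T|$ by $o(N)$. By (\ref{lap}), this mean is therefore at most
$N(L(z,g)+o(1))$.

Move the origin to a uniformly chosen site and normalize $\phi(0)=0$. By
(\ref{g1}) and (\ref{g3}), the joint laws of $q$, $\phi$, $G$ and the grid are
tight in the product topology. Any limit point will be called a \emph{state}
at $z$. In a state, $(q,\nabla\phi,G)$ is stationary on $\Z^d$, the $q_x$ are
i.i.d., $\nabla\phi$ is integrable, (\ref{g1}) holds, and $T_gG=GT_g=I$
entrywise. We denote by $\cB$ the event that the origin is a grid point. It has
probability $b^{-d}$, and its translates cover the whole space a.s.

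The following \emph{resampling property} passes to the limit from the torus.
Replace $q$ on a finite set $X$ by an independent copy $q'$, put
$\delta=\diag(q'-q)$, and replace $G$ by
\begin{equation}\label{res}
G-G(\cdot,X)\big(I+\delta G(X,X)\big)^{-1}\delta\,G(X,\cdot).
\end{equation}
This is a.s.\ well defined and preserves the joint law of $q$, $G$ and the
grid.

Let $\kappa$ be the conditional mean of $\nabla\phi$ given the invariant
$\sigma$-field. Put
\[
h=g+\kappa,\qquad \tilde\phi(x)=\phi(x)-\kappa\cdot x .
\]
Then $\E|\tilde\phi(x)|=o(|x|)$. Indeed, averaging $\tilde\phi$ over cubes of
side $m$ changes it by $O(m)$ in $L^1$, and makes its gradient $o(1)$ in $L^1$
by the ergodic theorem. Let $G_h$ and $G_0$ be the conjugates of $G$ by linear
functions which invert $T_h$ and $T_0$. By (\ref{g1}) and (\ref{a2}), with
probability tending to one as $R\to\infty$,
\begin{equation}\label{temp}
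|G_h(x,y)|\le R^C\mathrm e^{\tilde\phi(x)-\tilde\phi(y)},\qquad |q_x|\le R^C
\qquad(|x|_\infty,|y|_\infty\le10R).
\end{equation}
Moreover, the sum of $|\tilde\phi|$ over any given $O(R^{d-1})$ such sites is
$o(R^d)$ in probability.

\begin{Lemma}\label{slope}
In a state at a regular point, $h$ is a.s.\ not saturated, and $\E L(h)=L(g)$.
\end{Lemma}

\begin{proof}
Let $B$ be a cube of side $\ell$. By (\ref{tri}), the variable
$F(B,T_g^\phi)-\phi(B+e)+\phi(B)$ is bounded below by a constant. On the
randomly shifted torus $\phi(B+e)-\phi(B)$ has mean zero. By (\ref{low}) with
$\psi=\phi$, (\ref{g2}) and Fatou's lemma, the mean of this variable in the
state is at most $|B|(L(g)+o(1))$ as $\ell\to\infty$. Also
$|F(B,T_g^\phi)-F(B,T_h)|\le\sum_{\partial B}|\tilde\phi|$ and $F(B,T_h)\ge0$.
Using (\ref{lln}) and Fatou's lemma again, we get
$\E L(h)-e\cdot\E\kappa\le L(g)$ for every unit lattice vector $e$.

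Let $j$ be the subgradient in the definition of a regular point. Then
$|j|_1<1$, and
\[
L(g)+j\cdot\E\kappa\le\E L(h)\le L(g)-|\E\kappa|_\infty .
\]
So $\E\kappa=0$ and $L(h)=L(g)+j\cdot\kappa$ a.s. It follows that
$j\in\partial L(h)$, and hence $h$ is not saturated.
\end{proof}

If $K$ is finite and $G(K,K)$ is invertible, we may let the potentials on $K$
tend to infinity in (\ref{res}). We obtain the Green function \emph{with $K$
removed},
\[
G^{(K)}=G-G(\cdot,K)G(K,K)^{-1}G(K,\cdot).
\]
It vanishes on $K$, is a two-sided inverse of $T_g(K^c,K^c)$, and has the
resampling property off $K$. For finite $X$ disjoint from $K$, the Schur
complement formula reads
\begin{equation}\label{schur}
G^{(K)}(X,X)^{-1}=\big(T_g-T_gG^{(K\cup X)}T_g\big)(X,X),
\end{equation}
whenever $K\cup X$ can also be removed. Removal is not always possible: for
$d=1$ the diagonal of $G$ tends to zero inside the eigenvalue curve. This is
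the reason for the regularity hypothesis.

\begin{Prop}\label{nondeg}
In a state at a regular point, $\det G(K,K)\ne0$ a.s.\ for every finite $K$.
\end{Prop}

\begin{proof}
Suppose not. We shall find a surface across which the current is maximal, and
show that this is incompatible with $h$ being unsaturated.

\emph{Step 1: a cut.} Take $K$ of least size for which the determinant vanishes
with positive probability. Write $K=K'\cup\{x\}$ and $G'=G^{(K')}$. Then
$G'(x,x)=0$ with positive probability, and we work on this event. Almost surely
\begin{equation}\label{trans}
G'(u,y)G'(y,w)\ne0\quad\Longrightarrow\quad G'(u,w)\ne0 .
\end{equation}
Indeed, under resampling of $q_y$ the premise is preserved, and it makes
$G'(u,w)$ a non-constant fractional linear function of $q_y$.

Put $U=\{u:G'(u,x)\ne0\}$ and $U'=\{w:G'(x,w)\ne0\}$. By (\ref{trans}) these
sets are disjoint and $G'(U^c,U)=0$. Hence $\rank G(U^c,U)\le|K|$. The function
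$G'(\cdot,x)$ is non-zero and solves the homogeneous equation on its support
$U$. If $U$ were finite, the non-real number $z$ would be an eigenvalue of a
matrix similar to a real symmetric one. So $U$, and likewise $U'\subset U^c$,
is infinite.

Let $Q=Q_R=[-R,R]^d$. Since $T_g(Q,Q^+)G(Q^+,Q)=I$, there are sets
$J\subset Q^+$ with $G[J,Q]\ne0$. For $y\in Q^\circ$ the vector $T_g\delta_y$
is supported in $Q$ and is mapped by $G$ to $\delta_y$. So any such $J$ is
admissible. The subspace $\C^{Q\cap U}+T_g\C^{Q^\circ\cap U}$ of $\C^Q$ has
dimension $|Q\cap U|+r(Q)$, where
\[
r(Q)=\rank T_g(Q\setminus U,\,Q^\circ\cap U).
\]
A subspace of it of codimension at most $|K|$ is mapped by $G$ into $\C^U$.
Since $G(J,Q)$ is injective,
\begin{equation}\label{flux}
r(Q)\le|J\cap U|-|Q\cap U|+|K| .
\end{equation}

\emph{Step 2: the size of the cut.} Let $P(R)$ be the number of edges in $Q_R$
joining $U$ to $U^c$. Selecting well separated edges shows that
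$r(Q_R)\ge cP(R-1)$. Let $v(R)$ denote either $|U\cap Q_R|$ or
$|U^c\cap Q_R|$. Since $J$ is admissible, in both cases the right side of
(\ref{flux}) is at most $v(R+1)-v(R-1)+|K|$. In particular
$P(R)\le CR^{d-1}$ for large $R$, and the isoperimetric inequality gives
\[
v(R-1)^{(d-1)/d}\le C\big(v(R+1)-v(R-2)+|K|\big).
\]
As $v(R)\to\infty$, this implies $v(R)\ge cR^d$ for large $R$, for both sets.
By the isoperimetric inequality in a cube,
\begin{equation}\label{size}
r(Q_R)\ge cR^{d-1},\qquad P(R)\le CR^{d-1}\qquad\text{for all large }R,
\end{equation}
with constants depending only on $d$.

\emph{Step 3: the choice of $J$.} We claim that $J$ with $G[J,Q]\ne0$ can be
chosen so that
\begin{equation}\label{dom}
\log T_h[Q,J]\ge|Q|L(h)-o(R^d)\qquad\text{in probability.}
\end{equation}
Put $\Pi=G_h(Q^+,Q)T_h(Q,Q^+)$, so that $\Pi[J,J']=G_h[J,Q]\,T_h[Q,J']$. By the
Cauchy--Binet formula, $\Pi[J,J]\ge2^{-|\partial Q|}$ for some admissible $J$.
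The columns of $\Pi$ indexed by $y\in Q^\circ$ are the vectors $\delta_y$. So
for admissible $J'$ the number $\Pi[J,J']$ is a minor of
$\Pi(\partial Q,\partial Q)$, and it is at most $\mathrm e^{o(R^d)}$ by
(\ref{temp}). Thus $T_h[Q,J']\le\mathrm e^{o(R^d)}T_h[Q,J]$, and (\ref{dom})
follows from (\ref{lln}).

\emph{Step 4: smoothing.} By Lemma \ref{slope}, we may restrict ourselves to an
event of positive probability on which, for a fixed $\varepsilon>0$,
$|h|\le1/\varepsilon$ and
\begin{equation}\label{unsat}
L(h+\xi)\le L(h)+(1-\varepsilon)|\xi|_\infty\qquad(|\xi|_\infty\le\varepsilon).
\end{equation}
Fix a small $\eta>0$. Let $B_0$ be a cube of side $m=\lfloor\eta R\rfloor$
containing the origin, let $u_1(x)$ be the average of $1_U$ over $x+B_0$, and
let $u(x)$ be the average of $u_1$ over $x+B_0$. The first and second
differences of $u$ are $O(m^{-1})$ and $O(m^{-2})$. By (\ref{size}), the sums
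of $|\nabla u|$ and of $|u-1_U|$ over $Q_{2R+1}$ are at most $CR^{d-1}$ and
$C\eta R^d$. Hence, for at least half of the cubes $Q=Q_{R'}$ with
$R\le R'\le2R$,
\begin{equation}\label{edge}
\sum_{\partial Q}|u-1_U|+\sum_{Q\setminus Q_{R'-3m}}|\nabla u|\le C\eta R^{d-1}.
\end{equation}
We choose such a cube for which (\ref{dom}) also holds; this is possible outside
an event of vanishing probability. Put $W=\sum_Q|\nabla u|_\infty$.

For $B=x+B_0$ the matrix $T_g(B,B+e)$ is non-singular. Therefore
\[
\rank T_g(B\setminus U,B^+\cap U)\ge|(B+e)\cap U|-|B\cap U|
=m^d\big(u_1(x+e)-u_1(x)\big).
\]
Choose the best $e$ for each $B$, add these bounds over an array of cubes of
period $m+2$ with $B^+\subset Q^\circ$, and average over the position of the
array. By convexity we may pass from $u_1$ to $u$. With (\ref{edge}) this gives
\begin{equation}\label{rlow}
r(Q)\ge W-C\eta R^{d-1}-o(R^{d-1}).
\end{equation}

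For the opposite bound take $\chi=tRu$, where the constant $t>0$ is so small
that $|\nabla\chi|_\infty\le\varepsilon$. On cubes of fixed side $\ell$ the
function $\chi$ is affine up to $o(1)$. Apply (\ref{lap}) and (\ref{lln}),
letting $R\to\infty$ and then $\ell\to\infty$. We obtain, in probability,
\[
\log T_h[Q,J]+\chi(J)-\chi(Q)\le F(Q,T_h^\chi)
\le\sum_{x\in Q}L\big(h+\nabla\chi(x)\big)+o(R^d).
\]
By (\ref{dom}) and (\ref{unsat}), $u(J)-u(Q)\le(1-\varepsilon)W+o(R^{d-1})$.
Then (\ref{flux}) and (\ref{edge}) give
\[
r(Q)\le(1-\varepsilon)W+C\eta R^{d-1}+o(R^{d-1}).
\]
Together with (\ref{rlow}) this yields
$\varepsilon\,r(Q)\le C\eta R^{d-1}+o(R^{d-1})$. For small $\eta$ this
contradicts (\ref{size}).
\end{proof}

\section{Gaps in the distribution of eigenvalues}\label{s5}

We now prove Theorem \ref{th2}. Suppose that a disk centred at $z_0$ consists of
regular points and has $\nu$-measure zero. We must show that
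$L(z_0,g)\le L(z_0,0)$. Since $H_n$ is real, we may assume $\im z_0>0$.

\subsection*{A forbidden strip}

Consider a chain of sites $0,e_1,\dots,ke_1$ carrying real potentials
$v=(v_0,\dots,v_k)$. Let $D_i(z;v)$ be the determinant of $T_g$ restricted to
$\{ie_1,\dots,ke_1\}$, with $D_{k+1}=1$. It is a real polynomial in $z$ whose
zeros are real. If the chain communicates with the rest of the lattice only
through the origin, it acts there as the complex potential
\[
w(z;v)=v_0-D_2(z;v)/D_1(z;v).
\]

\begin{Lemma}\label{chain}
There are an integer $k$ and an open horizontal strip $\mathcal S\subset\C$ with
the following property. For each bounded $\mathcal S'\subset\mathcal S$ there
are a real $\mu\in C_0^\infty(\R^{k+1})$ with $\int\mu=0$ and a function
$\alpha\ge1_{\mathcal S'}$ such that, uniformly in $\theta\in\C$,
\begin{equation}\label{Psi}
\Psi_z(\theta):=\int\log|w(z;v)-\theta|\,\mu(v)\,dv
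=|z-z_0|^2\alpha(\theta)+O(|z-z_0|^3).
\end{equation}
\end{Lemma}

\begin{proof}
We first find $k$ and a point at which $v\mapsto(w,w',w'')(z_0)\in\C^3$ is a
submersion; primes denote derivatives in $z$. We have
$\partial w/\partial v_i=D_{i+1}^2/D_1^2$. So it suffices that
$D_1^2,\dots,D_{k+1}^2$ span the six-dimensional real algebra
$\mathcal A=\R[z]/\big((z-z_0)^3(z-\bar z_0)^3\big)$.

Read from the far end of the chain, the $D_i$ form a sequence $P_{-1}=0$,
$P_0=1$, $P_{i+1}=(t_i-z)P_i-P_{i-1}$ with arbitrary real $t_i$. Choose
$P_0,\dots,P_k$ whose squares span a subspace of $\mathcal A$ of the largest
possible dimension, and let $\mathcal L$ be a linear functional vanishing on it.
By maximality,
\begin{equation}\label{ann}
\mathcal L(P_i^2)=0\quad\text{for all $i>k$ and all continuations of the sequence.}
\end{equation}
Differentiating $\mathcal L(P_{i+1}^2)=0$ in $t_i$ gives
$\mathcal L(P_iP_{i+1})=0$ for $i\ge k$. Since
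$zP_i^2=t_iP_i^2-P_iP_{i-1}-P_iP_{i+1}$, the functional
$\mathcal L(z\,\cdot)$ also satisfies (\ref{ann}). By induction
$\mathcal L(fP_{k+1}^2)=0$ for every polynomial $f$. But $P_{k+1}$ is invertible
in $\mathcal A$. So $\mathcal L=0$, as required.

Near this point take coordinates $(\zeta,\zeta_1,\zeta_2,s)$ with
$(\zeta,\zeta_1,\zeta_2)=(w,w',w'')(z_0)$. Let $\mu(v)dv$ have the density
$\alpha_0(\zeta)\,\Delta\alpha_1(\zeta_1)\,\alpha_2(\zeta_2,s)$ in these
coordinates, where the $\alpha_i$ are smooth probability densities with small
supports. With $\delta=z-z_0$ we have
$w=\zeta+\delta\zeta_1+\delta^2\zeta_2/2+O(\delta^3)$ in $C^1$. The image of
$\mu(v)dv$ under $w(z;\cdot)$ thus has the density
\[
\int\alpha_0\big(\zeta-\delta\zeta_1-\tfrac12\delta^2\zeta_2\big)\,
\Delta\alpha_1(\zeta_1)\,\alpha_2(\zeta_2,s)+O(|\delta|^3)
=|\delta|^2\Delta\alpha_0(\zeta)+O(|\delta|^3),
\]
by integration by parts in $\zeta_1$. The remainder has bounded support and
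zero integral, so its logarithmic potential is uniformly $O(|\delta|^3)$. This
is (\ref{Psi}) with $\alpha=2\pi\alpha_0$. Shifting $v_0$ shifts $\alpha$
horizontally, and a finite positive combination of such shifts has the required
property.
\end{proof}

Let $K$ be the set of those neighbours of $e_1,\dots,ke_1$ which are not on the
chain. From now on the set $Y$ of Section \ref{s4} is the union of the chain and
$K$. Put
\[
\theta=z+(T_gG^{(Y)}T_g)(0,0).
\]
We use the same definition on the torus, where $\theta$ does not depend on
$q_Y$.

\begin{Lemma}\label{strip}
There is a state at $z_0$ in which $\theta\notin\mathcal S$ a.s.\ on $\cB$.
\end{Lemma}

\begin{proof}
Fix $\mathcal S'$ and $\mu$ as in Lemma \ref{chain}, a small $r$, and a large
$M$. Let $\mathcal J f$ be the mean of $f$ over the circle $|z-z_0|=r$ minus
$f(z_0)$. By (\ref{a1}) there is a bounded function $A(q_Y)$ of mean zero such
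that
\[
\E[A\,f(q_Y)]=\E\Big[\int f(v,q_K)\mu(v)\,dv\ \Big|\ |q_y|>M\text{ for all }y\in K\Big].
\]
For small real $p$, let $\Phi_n(p)$ be the mean of
$N^{-1}\mathcal J\log|\det(H_n-z)|$ under the tilt defined by $pA$. By
subharmonicity $\Phi_n(p)\ge0$. Since $L(\cdot,g)$ is harmonic in our disk,
$\Phi_n(0)\to0$. Hence a minimizer $p_n$ of $\Phi_n(p)+p^2$ satisfies $p_n\to0$
and $\Phi_n'(p_n)=-2p_n\to0$. Differentiating (\ref{tilt}), we can write the
last relation as
\begin{equation}\label{first}
\mathcal J\,\E[W_z\mid\cB]\to0 .
\end{equation}
Here the expectation refers to the randomly shifted torus with tilt $p_nA$, and
$W_z$ is the result of integrating $A\log|\det(H_n-z)|$ over $q_Y$ with the
i.i.d.\ law, the other potentials being fixed.

The functional $f\mapsto\int\mu\log|f|$ is continuous on the compact projective
space of non-zero multi-affine polynomials in $v$. In particular, $W_z$ is
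bounded by a constant depending only on $\mu$. As a function of new values
$q'_Y$ of the potential, $\det(H_n-z)$ is proportional to
$\det\big(G(Y,Y)^{-1}+\diag(q'_Y-q_Y)\big)$. By (\ref{schur}), the coefficient
of $\prod_{y\in K}q'_y$ in this polynomial is $D_1(z;v)(w(z;v)-\theta)$. It
follows that
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\sup_{|z-z_0|\le r}
\E\Big[\,\Big|W_z-\Psi_z(\theta)-\int\mu\log|D_1|\,dv\Big|\ \Big|\ \cB\Big]=0 .
\]
Indeed, a diagonal sequence violating this, chosen with
$\|p_nA\|_\infty\to0$, would have a subsequence converging to a state at a
regular point. Along it $G(Y,Y)^{-1}$ is tight by Proposition \ref{nondeg}, so
the leading coefficient dominates as $M\to\infty$, a contradiction.

The term with $D_1$ is harmonic in $z$. Therefore (\ref{first}) and (\ref{Psi})
show that, for large $M$ and then large $n$, there is a point on the circle at
which the conditional probability of $\theta\in\mathcal S'$ is at most
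$C(\mu)r$. Let $\mathcal S'$ increase to $\mathcal S$, let $r\to0$ fast enough,
and pass to a limit state. By Proposition \ref{nondeg} the variables $\theta$
converge in law. Since $\mathcal S$ is open, the lemma follows.
\end{proof}

\subsection*{Stability}

For the rest of this section we work in this state, on the event $\cB$, and
write $z=z_0$. For a finite set $X$ disjoint from $Y$ put
\[
\beta_X(v)=\det\big(G^{(Y)}(X,X)^{-1}+\diag(v-q_X)\big),\qquad v\in\C^X .
\]
This polynomial is multi-affine and monic. A polynomial is called \emph{stable}
if it has no zeros with all $\im v_x<0$. A site is called \emph{remote} if its
distance from the smallest box containing $Y$ exceeds $10d$.

\begin{Lemma}\label{stable}
Almost surely on $\cB$, $\beta_X$ is stable for every finite set $X$ of remote
sites.
\end{Lemma}

\begin{proof}
Let $y$ be remote and let $\theta_y=q_y-1/G^{(Y)}(y,y)$. For any $X\ni y$ this
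is the root of $\beta_X$ in the variable $v_y$. Regard it as a rational function
of the real potentials at the neighbours of $y$. By (\ref{schur}), it tends to
$z$ when they all tend to infinity. So $\im\theta_y\ne0$ almost everywhere. We
shall show that $\im\theta_y$ is never negative. By resampling this gives
$\im\theta_y>0$ a.s. Resampling on $X$ and Proposition \ref{A2} then prove the
lemma.

Suppose that $\im\theta_y$ takes both signs. Changing one variable at a time,
we find a neighbour $x$ of $y$ and an open set of real values of the other
variables for which the fractional linear map $v_x\mapsto\theta_y$ sends $\R$
to a circle or line crossing $\R$.

Choose a path $0=y_0,\dots,y_m=y,\,y_{m+1}=x$ which avoids $Y\setminus\{0\}$ and
in which only consecutive sites are adjacent. Let $X$ consist of the sites of
the path and their neighbours, except those in $Y$. Write $\beta=\beta_X$ and
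define the multi-affine polynomial $\alpha$ by
\[
v_0\beta(v)-\alpha(v)=\det\big(G^{(Y\setminus\{0\})}(X_0,X_0)^{-1}+\diag(v-q_{X_0})\big),
\qquad X_0=X\cup\{0\}.
\]
Then $\alpha/\beta$ is the value of $\theta$ after $q_X$ is replaced by $v$. By
Lemma \ref{strip}, resampling and continuity, $\alpha/\beta\notin\mathcal S$ for
all real $v$ with $\beta(v)\ne0$.

Fix all variables except $v_x,v_y$, within an open set where the crossing
occurs. Then $\beta$, in homogeneous coordinates, has two zeros on
$(\R\cup\{\infty\})^2$, and its differential has real rank two at both. If
$\alpha$ did not vanish at one of them, the values of $\alpha/\beta$ nearby would
cover a neighbourhood of $\infty$ and so meet $\mathcal S$. Hence $\alpha$
vanishes at both zeros. So do the polynomials $\bar\alpha,\bar\beta$ with
conjugate coefficients. Consequently, as polynomials in $(v_x,v_y)$,
\begin{equation}\label{span}
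\dim\operatorname{span}\{\alpha,\beta,\bar\alpha,\bar\beta\}\le2 .
\end{equation}
This is an algebraic condition on the remaining real variables. It therefore
holds identically, and it passes to the leading coefficients with respect to
the potentials off the path.

Let $\Delta_i$ be the determinant of $T_g$ on $\{y_i,\dots,y_{m+1}\}$, with
potentials $v$. By (\ref{schur}), the leading coefficient of $v_0\beta-\alpha$
is $(v_0-z)\Delta_1-\Delta_2$. By the three-term recursion, $\Delta_1$ and
$\Delta_2$ span the same space as
\[
\Delta_m=(v_y-z)(v_x-z)-1\quad\text{and}\quad\Delta_{m+1}=v_x-z .
\]
These two polynomials and $v_x-\bar z$ are linearly independent. This
contradicts (\ref{span}).
\end{proof}

\subsection*{Removal of a wall}

It remains to prove the following lemma. The point is that stability allows us
to cut a large cube off from its exterior at a negligible cost.

\begin{Lemma}\label{wall}
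Almost surely on $\cB$, $L(h)\le L(0)$.
\end{Lemma}

\begin{proof}
Let $Q$ and $Q'$ be the cubes of radii $R$ and $R+3$ centred at $3Re_2$. The
shell $Q'\setminus Q$ consists of three layers, numbered from the inside. Let
$Z$ be the set of sites of $Q'$ with at least two neighbours outside $Q'$, and
put $S=Q'\setminus(Q\cup Z)$. Then $|S|\le CR^{d-1}$ and
$r:=|Y\cup Z|\le CR^{d-2}$. Define
\[
\Sigma=G_0^{(Y\cup Z)}(S,S)^{-1},\qquad \Gamma=G_0^{(Y\cup Q')} .
\]
By (\ref{schur}),
\begin{equation}\label{Sig}
\Sigma=T_0(S,S)-T_0(S,Q)T_0(Q,Q)^{-1}T_0(Q,S)-(T_0\Gamma T_0)(S,S).
\end{equation}
The second term is supported on the first layer and has entries at most
$1/\im z$ in modulus. The third is supported on the third layer. Its entries are
$\Gamma(\hat x,\hat y)$, where $\hat x$ is the only neighbour of $x$ outside
$Q'$. All the estimates below hold with probability tending to one as
$R\to\infty$.

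\emph{Step 1.} We claim that
\begin{equation}\label{cyc}
|\Sigma(x,x)|\le R^C,\qquad|\Sigma(x,y)\Sigma(y,x)|\le R^C\qquad(x,y\in S).
\end{equation}
Up to sign, $\Gamma(\hat x,\hat x)$ and
$\Gamma(\hat x,\hat y)\Gamma(\hat y,\hat x)/\Gamma(\hat x,\hat x)$ are the
logarithmic derivatives of $\Gamma(\hat x,\hat x)$ in $q_{\hat x}$ and
$q_{\hat y}$. By resampling and Proposition \ref{A1}(a), all of them are
$O(R^C)$. It remains to bound $s=\Gamma(\hat x,\hat y)+\Gamma(\hat y,\hat x)$
for adjacent sites $x,y$ of the third layer.

Consider two $2\times2$ matrices. The first is the restriction of $\Sigma$ to
$\{x,y\}$. For the second, restrict $\Sigma$ to $x,y$ and their two neighbours
in the second layer, set the potential at these neighbours equal to $\re z+1$,
and eliminate them by taking the Schur complement. Both matrices have diagonal
entries $O(R^C)$. Their off-diagonal entries are $\tau-\Gamma(\hat x,\hat y)$
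and $\tau-\Gamma(\hat y,\hat x)$, where respectively
\[
\tau=1\qquad\text{and}\qquad\tau=1+\big((1-i\im z)^2-1\big)^{-1}\notin\R .
\]
So their determinants are $\tau s+O(R^C)$. By Lemma \ref{stable} and Proposition
\ref{A2}, their eigenvalues lie in the closed lower half-plane. As the traces
are $O(R^C)$, so are the imaginary parts of the eigenvalues. Hence
$|\im(\tau s)|\le R^C(1+|s|^{1/2})$ for both values of $\tau$. This gives
$|s|\le R^C$ and proves (\ref{cyc}).

\emph{Step 2.} By stability, the eigenvalues $\zeta_i$ of any principal
submatrix $\Sigma'$ of $\Sigma$ satisfy $\im\zeta_i\le0$. Therefore
\[
\sum|\zeta_i|^2=\re\tr\Sigma'^2+2\sum(\im\zeta_i)^2
\le|\tr\Sigma'^2|+2|\tr\Sigma'|^2\le R^C ,
\]
and $\Sigma[I,I]\le R^{C|I|}$ for all $I\subset S$. Consequently
$\det(I+\xi\Sigma)\ne0$ for all diagonal matrices $\xi$ with
$|\xi_x|\le\epsilon$, where $\epsilon$ is a suitable negative power of $R$.

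Put $\Theta(\xi)=\Sigma(I+\xi\Sigma)^{-1}$, and let $m(x,y)$ be the mean of
$\log|\Theta(x,y)|$ over the torus $|\xi_u|=\epsilon$, $u\in S$. By
subharmonicity $\log|\Sigma(x,y)|\le m(x,y)$. We have
$\partial\Theta(x,u)/\partial\xi_y=-\Theta(x,y)\Theta(y,u)$. For a fractional
linear function $f$, Jensen's formula bounds the mean of $\log|f'/f|$ over the
circle of radius $\epsilon$ by $\log(2/\epsilon)$. Thus
\[
m(x,y)+m(y,u)\le m(x,u)+C\log R .
\]
On the edges of $S$ which touch the second layer, $\Sigma(x,y)=\Sigma(y,x)=1$.
These edges make $S$ a connected graph of diameter $O(R)$. Fix $u$ and put
$\chi(x)=m(x,u)$. It follows that $\chi$ is finite and
\begin{equation}\label{chi}
|\Sigma^\chi(x,y)|\le R^C,\qquad|\chi(x)-\chi(y)|\le CR\log R\qquad(x,y\in S).
\end{equation}

\emph{Step 3.} The determinant of $\Sigma$ is a monic polynomial in $q_S$. By
resampling and Proposition \ref{A1}(a), $|\det\Sigma|\ge R^{-|S|}$. Jacobi's
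identity and (\ref{chi}) give $\mm{(\Sigma^\chi)^{-1}}\le R^{C|S|}$.

Let $\Sigma_h$ be the conjugate of $\Sigma$ by $h\cdot x$. By (\ref{chi}), the
minors of $\Sigma_h^{-1}$ of order at most $r$ are bounded by
$R^{C|S|}\mathrm e^{CrR\log R}=\mathrm e^{o(R^d)}$. On the other hand,
$\Sigma_h^{-1}$ differs from $G_h(S,S)$ by a matrix of rank at most $r$, and
$\mm{G_h(S,S)}\le\mathrm e^{o(R^d)}$ by (\ref{temp}). Proposition \ref{A3}
yields $\mm{\Sigma_h^{-1}}\le\mathrm e^{o(R^d)}$. Since
$|\det\Sigma|\le R^{C|S|}$, we also have $\mm{\Sigma_h}\le\mathrm e^{o(R^d)}$.

Restrict (\ref{Sig}) to $S_1=Q^+\setminus Q$ and use Proposition \ref{A3} again.
We obtain
\[
\mm{T_h(S_1,Q)\,T_h(Q,Q)^{-1}\,T_h(Q,S_1)}\le\mathrm e^{o(R^d)} .
\]
For admissible $J$, the ratio $T_h[Q,J]/T_h[Q,Q]$ is the minor of
$T_h(Q,Q)^{-1}T_h(Q,S_1)$ with rows $Q\setminus J$ and columns $J\setminus Q$.
Every site of $Q\setminus J$ is the only neighbour in $Q$ of some site of $S_1$.
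So this ratio is at most $\mathrm e^{o(R^d)}$. Since $T_h[Q,Q]=T_0[Q,Q]$, we get
$F(Q,T_h)\le F(Q,T_0)+o(R^d)$. The lemma now follows from (\ref{lln}).
\end{proof}

The vector $h$ is translation invariant, and the translates of $\cB$ cover the
whole space. Hence $L(h)\le L(0)$ a.s. By Lemma \ref{slope},
$L(g)=\E L(h)\le L(0)$. This completes the proof of Theorem \ref{th2}.
\hfill$\square$

\section{Regular points}\label{s6}

Write $M_\eta(T)=N^{-1}\sum_i\log\max(s_i(T),\eta)$. This is an upper bound for
$N^{-1}\log|\det T|$.

\begin{Lemma}\label{weak}
As $\lambda\to0$, $L(z,h)\to L^0(z,h)$ locally uniformly in $(z,h)$.
\end{Lemma}

\begin{proof}
Let $T^0$ be the matrix $T$ with $q=0$. Its singular values are
$|\mathcal E_h(k)-z|$, $k\in\frac{2\pi}n\Lambda_n$. Varying $k_1$ alone, we see
that the proportion of them below $s$ is at most $Cs^{1/2}+o(1)$. Split
$\diag q$ into a part of norm at most $\lambda^{1/2}$ and a remainder. By
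(\ref{a2}), the remainder has rank at most $N(C\lambda^{a/2}+o(1))$.

Take $\eta=\lambda^{1/4}$, and let first $n\to\infty$ and then $\lambda\to0$.
Weyl's inequalities show that $M_\eta(T)-M_\eta(T^0)\to0$, and that at most
$CN\lambda^c$ singular values of $T$ lie below $\eta$. By (\ref{g4}), their
contribution to $M_\eta(T)-N^{-1}\log|\det T|$ tends to zero in probability.
Finally $M_\eta(T^0)\to L^0$. All these bounds are locally uniform.
\end{proof}

We also need to know the potential at saturated fields. Let
$j\in\partial L(h)$ with $|j|_1=1$, and choose $\sigma\in\{\pm1\}^d$ with
$j\cdot\sigma=1$. By (\ref{lip}), $L(h)=L(h+t\sigma)-t$ for all $t\ge0$. As
$t\to\infty$, the matrix $\mathrm e^{-t}T_{h+t\sigma}$ approaches the
translation invariant matrix with hopping only in the directions
$\sigma_le_l$. Bounding by $M_\eta$, and letting $t\to\infty$ and then
$\eta\to0$, we get
\begin{equation}\label{sat}
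L(z,h)\le\int_{[0,2\pi]^d}\log\Big|\sum_l\mathrm e^{\sigma_lh_l+ik_l}\Big|\,
\frac{dk}{(2\pi)^d}.
\end{equation}
For $L^0$ the same argument gives equality, because the mean of the logarithm of
a non-zero trigonometric polynomial of bounded degree is continuous in its
coefficients.

\begin{proof}[Proof of Theorem \ref{th3}]
Define $\gamma^0(\zeta+\zeta^{-1})=\log|\zeta|$ for $|\zeta|\ge1$. The level sets
of $\gamma^0$ are ellipses centred at $0$ and the segment $[-2,2]$. By Jensen's
formula in $k_1$,
\begin{equation}\label{L0}
L^0(z,h)=\int\max\Big\{|h_1|,\ \gamma^0\Big(z-\sum_{l\ge2}2\cos(k_l-ih_l)\Big)\Big\}
\frac{dk_2\cdots dk_d}{(2\pi)^{d-1}} .
\end{equation}
Let $z\notin\R$. For almost all $k_3,\dots,k_d$, as $k_2$ varies, the argument of
$\gamma^0$ traces an ellipse or a horizontal segment with a non-real centre.
This curve meets any level set of $\gamma^0$ in finitely many points. So
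$\partial L^0/\partial h_1$ exists, and similarly for the other coordinates.
Being convex, $L^0(z,\cdot)$ is differentiable, and its gradient is continuous
in $z\notin\R$. Thus $\Omega_g$ is open. For $g$ along an axis, its description
in Section \ref{s2} follows from (\ref{L0}), since $\gamma^0$ is strictly
increasing in $|\im z|$.

Off $\sigma_g$ the components of $\nabla_gL^0$ are winding numbers, so
$\Omega_g\subset\sigma_g$. On a disk which misses $\Omega_g\cup\R$ we have either
$\nabla_gL^0\equiv0$ or $|\nabla_gL^0|_1\equiv1$. In the first case
$L^0(z,g)=L^0(z,0)$. In the second, $L^0(\cdot,g)$ takes finitely many values by
(\ref{sat}), and is therefore constant. In both cases it is harmonic, so the
disk misses $\sigma_g$. For $g\ne0$ the non-real points are dense in $\sigma_g$.
Hence the closure of $\Omega_g$ is $\sigma_g$.

Let $\mathcal K'\subset\Omega_g$ be a compact neighbourhood of $\mathcal K$. On it
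$L^0(z,g)>L^0(z,0)$, because $\nabla_gL^0\ne0$. By Lemma \ref{weak},
$L(z,g)>L(z,0)$ on $\mathcal K'$ for small $\lambda$. By Theorem \ref{th2}, it
remains to show that all points of $\mathcal K'$ are then regular.

Otherwise there are $\lambda_m\to0$, points $z_m\to z\in\mathcal K'$, saturated
fields $h_m$, and vectors $j_m$ which are subgradients both at $g$ and at $h_m$.
By Lemma \ref{weak}, $j_m\to j=\nabla_gL^0(z,g)$. If a subsequence of $h_m$
converges to some $h$, then all subgradients at $h_m$ converge to the gradient
of $L^0$ at $h$, and so $|j|_1=1$. If $h_m\to\infty$, then
\[
L(z_m,g)+j_m\cdot(h_m-g)=L(z_m,h_m)\ge|h_m|_\infty
\]
again gives $|j|_1=1$. Both contradict $z\in\Omega_g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $L$ is continuous, $\rho_z$ is weakly continuous, and the hypothesis holds
on an open set. It implies $L(g)>L(0)$ and $j_1:=\rho_z([0,t])>0$. By symmetry
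and convexity $L(h)\ge L(h_1e_1)$, so $j=(j_1,0)\in\partial L(g)$.

Suppose that $j\in\partial L(h)$ for a saturated $h$. By symmetry,
\[
L(g)+j_1(h_1-t)=L(h)\ge L(|h|_\infty e_1)\ge L(g)+j_1(|h|_\infty-t).
\]
So $h_1=|h|_\infty$ and equality holds throughout. For $d=2$ the right side of
(\ref{sat}) is at most $|h|_\infty$, whence $L(h_1e_1)=h_1$. By (\ref{rho}),
$\Supp\rho_z\subset[0,h_1]$. Moreover $L(se_1)$ is affine for $t\le s\le h_1$, so
$\rho_z$ has no mass in $(t,h_1)$. Then $\Supp\rho_z$ has at most one point above
$t$, contrary to the hypothesis. Thus $z$ is regular and Theorem \ref{th2}
applies.
\end{proof}

\appendix
\section{Appendix}

A polynomial is \emph{multi-affine} if it has degree at most one in each
variable. It is \emph{monic} if the product of all the variables has
coefficient one. In the first proposition the $q_x=\lambda\omega_x$ are i.i.d.,
and the constants depend only on the law of $\omega_0$.

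\begin{Prop}\label{A1}
{\rm(a)} If $f\not\equiv0$ is a ratio of affine functions, then
$\E|f'(q_0)/f(q_0)|^{1/2}\le C\lambda^{-1/2}$. If $p$ is a monic multi-affine
polynomial in $m$ variables, then $\E|p(q)|^{-1/2}\le(C\lambda^{-1/2})^m$.

{\rm(b)} If $p\not\equiv0$ is multi-affine in $m$ variables and
$X_p=\log|p(q)|-\E\log|p(q)|$, then
$\E\mathrm e^{tX_p}\le\mathrm e^{Ct^2m}$ for $|t|\le c$. In particular, for
$M\le4^m$ such polynomials, $\E\max_p|X_p|\le C(m\log2M)^{1/2}$.
\end{Prop}

\begin{proof}
The density is bounded, so $\E|q_0-\theta|^{-1/2}\le C\lambda^{-1/2}$ for all
$\theta\in\C$. Partial fractions give the first claim of (a), and integration in
one variable at a time gives the second. By this bound and (\ref{a2}),
\[
\sup_{\theta\in\C}\E\exp\Big(c\,\Big|\log\frac{|\omega_0-\theta|}{1+|\theta|}\Big|\Big)<\infty .
\]
Hence the martingale differences of $\log|p|$ have uniformly bounded conditional
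exponential moments. This gives (b).
\end{proof}

\begin{Prop}\label{A2}
Let $p$ be multi-affine. Suppose that for each $x$, and almost all real values
of the other variables, $p$ has a unique root $v_x$, lying in the open upper
half-plane. Then $p$ is stable. Any non-zero polynomial obtained from a stable
multi-affine polynomial by giving a variable a real value, or by taking the
coefficient of a variable, is stable.
\end{Prop}

\begin{proof}
The substitution $v_x=i(\zeta_x+1)/(\zeta_x-1)$ maps the unit disk onto the lower
half-plane. Put $f(\zeta)=p(v)\prod_x(\zeta_x-1)$, and let $\mathcal R(s)$ be the
mean of $\log|f|$ over the torus $|\zeta_x|=\mathrm e^{s_x}$. This Ronkin function
is convex and non-decreasing in each $s_x$. By Jensen's formula and the
hypothesis, its partial derivatives vanish at $0$. So $0$ is a minimum, and
$\mathcal R$ is constant on the negative orthant. Thus
$\mathcal R(0)=\log|f(0)|$. In the polydisk, $\log|f|$ is bounded above by its
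Poisson integral, with equality at the centre. By the maximum principle equality
holds everywhere, and $f$ has no zeros there. The last statement follows from
Hurwitz's theorem.
\end{proof}

\begin{Prop}\label{A3}
Let $M,M'$ be $m\times m$ matrices. Then $\mm{M+M'}\le4^m\mm M\mm{M'}$. If $M$ is
invertible, then $\mm M=|\det M|\,\mm{M^{-1}}$. If $\rank(M-M')\le r$, then
\[
\mm M\le4^m\,\mm{M'}\max_{|I|=|J|\le r}M[I,J].
\]
\end{Prop}

\begin{proof}
The first claim follows from the expansion of the determinant of a sum, and the
second is Jacobi's identity. The product of the $k$ largest singular values of a
matrix lies between its largest minor of order $k$ and $2^m$ times that minor.
Together with $s_{i+r}(M)\le s_i(M')$ this gives the third claim.
\end{proof}

\end{document}
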